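\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\P{\mathbb P}
\def\HH{\mathcal H}

\begin{document}

\title{The packing spectrum of self-affine measures on Sierpinski sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the packing dimension of the level sets of the local dimension of a self-affine measure on a Sierpinski sponge in $\R^d$ ($d\ge2$), under a condition weaker than the usual separation assumption. It is the maximum of a weighted entropy over the solutions of a linear delay equation. It is also the Legendre transform of a weighted pressure in which the moment order depends on the scale. For Bedford--McMullen carpets we remove the separation assumption: the formula holds for every self-affine measure and for all exponents but at most four. An example shows that such an exception can occur, and that the packing spectrum can be discontinuous in the interior of its domain.
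\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the sets
$$
E(\alpha)=\Big\{x\in K:\ \lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\},\qquad \alpha\in\R,
$$
where $\mu$ is a self-affine measure on a Sierpinski sponge $K$. The functions $\alpha\mapsto\dim_HE(\alpha)$ and $\alpha\mapsto\dim_PE(\alpha)$ are the Hausdorff and packing spectra of $\mu$.

We first recall what is known. The dimensions of $K$ were found by Bedford and McMullen \cite{Bed,McM} in the plane, where $K$ is called a carpet, and by Kenyon and Peres \cite{KP} in general. Under separation conditions, the Hausdorff spectrum was obtained by King \cite{King} for carpets and by Olsen \cite{Ol} for sponges. In the plane, the separation condition was relaxed by Barral and Mensi \cite{BM} and removed by Jordan and Rams \cite{JR1}.

Much less is known about the packing spectrum. Olsen \cite{Ol} bounded it by the Legendre transform of the $L^q$-spectrum and conjectured equality. Reeve \cite{Re} determined the packing spectrum of Birkhoff averages. This covers some special measures, and shows that the conjecture fails. Jordan and Rams \cite{JR2} proved that the set where the local dimension exists typically has packing dimension less than $\dim_PK$. They also computed the spectrum for a special family of measures on carpets with two rows, and found that it depends discontinuously on the measure. To our knowledge no general formula has been found, even for separated carpets. The problem is Question~8.4 in Fraser's survey \cite{Fr}.

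The difficulty is already visible in the plane. The logarithm of the mass of a ball is the sum of two Birkhoff sums, of lengths $\theta n$ and $n$, with $0<\theta<1$. The local dimension can exist while both averages oscillate. Oscillations do not increase the Hausdorff dimension, but they can increase the packing dimension. However, a change of the digit frequencies near position $n$ has to be compensated near $\theta n$ and $n/\theta$, then near $\theta^2n$ and $n/\theta^2$, and so on. The right optimisation problem therefore involves infinitely many scales, including scales finer than the one at which balls are counted.

Our approach follows the scheme by which Barral and Feng \cite{BF} computed the Hausdorff dimension of random Sierpinski sponges. They cover the set according to the digit frequencies read in several windows of positions, and bound each class by a weighted entropy. They use Ky Fan's min-max theorem to express the resulting optimum as an infimum of weighted pressures. We apply this scheme with a continuum of windows. For the lower bound we use Bernoulli measures whose weights vary with the scale, in the spirit of \cite{Re,JR2,DS,BB}.

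A further argument is needed without separation, because a point may then borrow its local dimension from a neighbouring square over a long range of scales. We show, by a moving average construction, that this produces no extra entropy unless $\alpha$ is the exponent of a corner of the carpet.

\section{Main results}

\subsection{Self-affine measures on Sierpinski sponges}

Let $d\ge2$, let $m_1>\cdots>m_d\ge2$ be integers, and let $\A\subset\prod_{i=1}^d\{0,\dots,m_i-1\}$ have at least two elements, called digits. We write $m=m_d$. \emph{All logarithms are in base $m$}, and $\dim_P\emptyset=-\infty$. Set
$$
c_0=0,\qquad c_i=1/\log m_i\quad(1\le i\le d),\qquad c_{d+1}=\infty,
$$
so that $c_d=1$. Let $\Sigma$ be the set of sequences $\omega=(\omega_l)_{l\ge1}$ of digits, and define
$$
\Gamma(\omega)=\Big(\sum_{l\ge1}\omega_{l,i}\,m_i^{-l}\Big)_{1\le i\le d}.
$$
Fix a positive probability vector $p$ on $\A$, with Bernoulli measure $\P$ on $\Sigma$. The sponge is $K=\Gamma(\Sigma)$ and the self-affine measure is $\mu=\P\circ\Gamma^{-1}$.

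Let $\Pi_i(e)=(e_i,\dots,e_d)$ for $e\in\A$, and let $\Pi_{d+1}$ be a constant map. If $\nu$ is a probability vector on $\A$, then $H(\nu)$ is its entropy, $\Pi_i\nu$ is its image under $\Pi_i$, and $f(\nu)=\sum_e\nu(e)f(e)$ for $f:\A\to\R$. Define
$$
\phi_i(e)=\log\frac{(\Pi_{i+1}p)(\Pi_{i+1}e)}{(\Pi_ip)(\Pi_ie)},\qquad \psi=\sum_{i=1}^dc_i\phi_i,
$$
and let $\alpha_{\min}=\min\psi$, $\alpha_{\max}=\max\psi$. Given $\alpha$, we call $\nu$ \emph{stationary} if $\psi(\nu)=\alpha$.

For real $n>0$, the approximate cube of generation $n$ containing $\omega$ is
$$
Q_n(\omega)=\{\omega'\in\Sigma:\ \omega'_{l,i}=\omega_{l,i}\text{ for all $i$ and all }l\le c_in\}.
$$
It corresponds to a closed grid box with sides $m_i^{-\lfloor c_in\rfloor}$. Two approximate cubes of the same generation are \emph{neighbours} if their boxes intersect. Let $M_n(\omega)$ be the largest $\P$-mass of a neighbour of $Q_n(\omega)$, the cube itself included. We will use the condition
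\begin{equation}\tag{S}\label{S}
\sup_{\omega\in\Sigma}\ \log\frac{M_n(\omega)}{\P(Q_n(\omega))}=o(n).
\end{equation}
The separation condition of \cite{Ol} requires $|e_i-e_i'|\ne1$ whenever $e,e'\in\A$ and $\Pi_{i+1}e=\Pi_{i+1}e'$. It implies \eqref{S}, since distinct cubes are then never neighbours.

\subsection{The packing spectrum on sponges}

A \emph{profile} is a measurable map $\rho$ from $(0,\infty)$ to the probability vectors on $\A$, defined up to null sets. One should think of $\rho(u)$ as the digit frequencies near position $un$. Set
$$
\HH(\rho)=\sum_{i=1}^d\int_{c_{i-1}}^{c_i}H(\Pi_i\rho(u))\,du,\qquad
\Delta_\rho(t)=\sum_{i=1}^d\int_0^{c_it}\phi_i(\rho(u))\,du-\alpha t.
$$
We call $\rho$ \emph{admissible} (for $\alpha$) if $\Delta_\rho\equiv0$, that is, if
\begin{equation}\label{delay}
\sum_{i=1}^dc_i\,\phi_i(\rho(c_it))=\alpha\qquad\text{for a.e. }t>0.
\end{equation}
With $\sup\emptyset=-\infty$, define
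$$
F(\alpha)=\sup\{\HH(\rho):\ \rho\text{ is admissible for }\alpha\}.
$$

Let $\mathcal S$ be the space of real step functions on $(0,\infty)$ with finitely many steps and bounded support. The \emph{weighted pressure} of $\lambda\in\mathcal S$ is
$$
P(\lambda)=\sum_{i=1}^{d+1}\int_{c_{i-1}}^{c_i}\log\Big(\sum_{y\in\Pi_i\A}\ \max_{e\in\A:\,\Pi_ie=y}m^{-\sum_{j=1}^d\lambda(u/c_j)\phi_j(e)}\Big)\,du.
$$

\begin{thm}[Packing spectrum on sponges]\label{main}
The function $F$ is finite exactly on $[\alpha_{\min},\alpha_{\max}]$. On this interval it is concave and continuous, and the supremum defining it is attained. For every $\alpha\in\R$,
\begin{equation}\label{formula}
\dim_PE(\alpha)\ \ge\ F(\alpha)=\inf_{\lambda\in\mathcal S}\Big(\alpha\int_0^\infty\lambda(t)\,dt+P(\lambda)\Big).
\end{equation}
If \eqref{S} holds, then $\dim_PE(\alpha)=F(\alpha)$ for every $\alpha\in\R$.
\end{thm}

For $\lambda=q\mathbf 1_{(0,1]}$ the pressure is the $L^q$-spectrum
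$$
\tau(q)=\sum_{i=1}^d(c_i-c_{i-1})\log\sum_{y\in\Pi_i\A}(\Pi_ip)(y)^q .
$$
Restricting \eqref{formula} to these functions gives Olsen's bound $\tau^*(\alpha)=\inf_q(\alpha q+\tau(q))$.

\subsection{Carpets without separation}\label{carpets}

Let $d=2$. The $j$-th \emph{row} consists of the digits whose second coordinate is $j$. For a non-empty row, $N_j$ is its cardinality and $\bar p_j$ is its $p$-mass. A \emph{corner digit} is an element of $\A\cap(\{0,m_1-1\}\times\{0,m_2-1\})$. Put
$$
\theta=c_1=\frac{\log m_2}{\log m_1},\qquad a=\phi_1,\qquad b=\phi_2,\qquad z=\alpha-\theta a.
$$
Thus $a(e)=-\log(p(e)/\bar p_j)$ and $b(e)=-\log\bar p_j$ for $e$ in row $j$. Equation \eqref{delay} becomes $b(\rho(t))=z(\rho(\theta t))$.

\begin{thm}[Packing spectrum on carpets]\label{plane}
Let $d=2$, and make no separation assumption. If $\alpha\ne\psi(e)$ for every corner digit $e$, then $\dim_PE(\alpha)=F(\alpha)$. Moreover, for all $\alpha\in[\alpha_{\min},\alpha_{\max}]$,
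\begin{equation}\label{discrete}
F(\alpha)=(1-\theta)\max\Big(H(\Pi_2\nu_0)+\sum_{k\ge1}\theta^kH(\nu_k)\Big),
\end{equation}
where the maximum is over the sequences $(\nu_k)_{k\in\mathbb Z}$ of probability vectors on $\A$ such that $b(\nu_k)=z(\nu_{k+1})$ for all $k\in\mathbb Z$.
\end{thm}

In Section~\ref{bellman} we reduce \eqref{discrete} to the fixed point of a $\theta$-contraction acting on functions of one variable. The restriction on $\alpha$ cannot be dropped.

\begin{thm}[An exceptional exponent]\label{example}
There exist a self-affine measure on a carpet and a corner digit $e$ such that $\alpha=\psi(e)$ lies in $(\alpha_{\min},\alpha_{\max})$ and $\dim_PE(\alpha)>F(\alpha)$. The packing spectrum of this measure is discontinuous at $\alpha$, and so it is not concave.
\end{thm}

Finally, the packing spectrum typically lies strictly between the two previously known bounds.

\begin{cor}\label{compare}
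Let $d=2$, and let $\bar N$ be the mean of the numbers $N_j$.
\begin{enumerate}
\item If $\sum_j(N_j-\bar N)\log\bar p_j\neq0$, then $\dim_PE(\alpha)<\tau^*(\alpha)$ for all but finitely many $\alpha\in[\alpha_{\min},\alpha_{\max}]$.
\item If the $N_j$ are not all equal and the functions $1,a,b$ are linearly independent, then $\dim_HE(\alpha)<\dim_PE(\alpha)$ for all but finitely many $\alpha\in[\alpha_{\min},\alpha_{\max}]$.
\end{enumerate}
\end{cor}

\begin{rem}
When \eqref{S} fails, two cases are left with the lower bound \eqref{formula} only: the at most four corner exponents of a carpet, and sponges with $d\ge3$.
\end{rem}

Theorem~\ref{main} is proved in Section~\ref{secmain}, Theorem~\ref{plane} and Corollary~\ref{compare} in Section~\ref{secplane}, and Theorem~\ref{example} in Section~\ref{secex}.

\section{The packing spectrum on sponges. Proof of Theorem~\ref{main}}\label{secmain}

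We use the maximum norm on $\R^d$. The sides of a box of generation $n$ lie between $m^{-n}$ and $m_1m^{-n}$. Hence
$$
3^{-d}\mu\big(B(\Gamma\omega,m^{-n}/2)\big)\le M_n(\omega)\le\mu\big(B(\Gamma\omega,2m_1m^{-n})\big),
$$
and so
\begin{equation}\label{locdim}
\Gamma\omega\in E(\alpha)\iff -n^{-1}\log M_n(\omega)\to\alpha .
\end{equation}

The set $\mathcal R$ of profiles is convex. It is compact and metrizable for the weak-star topology of $L^\infty$. For each $t$, the map $\rho\mapsto\Delta_\rho(t)$ is affine and continuous. Let $\rho_{\omega,n}(u)$ be the Dirac mass at $\omega_{\lceil nu\rceil}$. From
\begin{equation}\label{mass}
-\log\P(Q_n(\omega))=\sum_{i=1}^d\sum_{l\le c_in}\phi_i(\omega_l)
\end{equation}
we obtain
\begin{equation}\label{mass2}
-n^{-1}\log\P(Q_{nt}(\omega))=\alpha t+\Delta_{\rho_{\omega,n}}(t)+O(1/n).
\end{equation}

\subsection{Upper bound}

\begin{lem}\label{count}
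Let $\rho\in\mathcal R$ and $s>\HH(\rho)$. There is an open neighbourhood $U$ of $\rho$ on which $\HH<s$, and such that
$$
\#\{Q_n(\omega):\ \rho_{\omega,n}\in U\}=O(m^{ns}).
$$
In particular, $\HH$ is upper semi-continuous.
\end{lem}

\begin{proof}
For a profile $\sigma$ with entries bounded away from $0$, set
$$
\Lambda_\sigma(\rho')=-\sum_{i=1}^d\int_{c_{i-1}}^{c_i}\sum_{y\in\Pi_i\A}(\Pi_i\rho'(u))(y)\,\log(\Pi_i\sigma(u))(y)\,du.
$$
This function of $\rho'$ is continuous, and $\Lambda_\sigma\ge\HH$ by Gibbs' inequality. If $\sigma$ is $(1-\epsilon)\rho$ plus $\epsilon$ times the uniform vector, then $\Lambda_\sigma(\rho)\le\HH(\rho)-\log(1-\epsilon)$. By approximation in $L^1(0,1)$, there is therefore a positive step profile $\sigma$ with $\Lambda_\sigma(\rho)<s$.

Let $U=\{\Lambda_\sigma<s\}$. The probability measure $\bigotimes_l\sigma(l/n)$ gives $Q_n(\omega)$ the mass $m^{-n\Lambda_\sigma(\rho_{\omega,n})+O(1)}$. The bound on the number of cubes follows.
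\end{proof}

We call $\rho$ an \emph{$\alpha$-limit} if there are $\omega^j\in\Sigma$ and $n_j\to\infty$ such that $\rho_{\omega^j,n_j}\to\rho$ and
\begin{equation}\label{limit}
-n_j^{-1}\log M_{n_jt}(\omega^j)\to\alpha t\qquad\text{for all }t>0.
\end{equation}

\begin{pro}\label{upper}
One has $\dim_PE(\alpha)\le\sup\{\HH(\rho):\rho\text{ is an $\alpha$-limit}\}$.
\end{pro}

\begin{proof}
For $k\ge1$, let $C_k$ be the closure of the set of profiles $\rho_{\omega,n}$ such that $n\ge k$ and
$$
|n^{-1}\log M_{nt}(\omega)+\alpha t|\le t/k\qquad\text{for all }t\ge1/k.
$$
These compact sets decrease, and every element of their intersection is an $\alpha$-limit. Let $s$ be a real number larger than the supremum in the statement. By compactness, some $C_k$ is covered by finitely many of the open sets given by Lemma~\ref{count} for this $s$.

Let $Z_N$ be the set of those $\omega$ with $|\log M_r(\omega)+\alpha r|\le r/k$ for all $r\ge N$. If $\omega\in Z_N$ and $n\ge kN$, then $\rho_{\omega,n}\in C_k$. So $Z_N$ meets $O(m^{ns})$ cubes of generation $n$, and the upper box dimension of $\Gamma(Z_N)$ is at most $s$. By \eqref{locdim}, $E(\alpha)\subset\bigcup_{N\ge1}\Gamma(Z_N)$.
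\end{proof}

Under \eqref{S}, every $\alpha$-limit is admissible by \eqref{mass2}. Hence $\dim_PE(\alpha)\le F(\alpha)$ in this case.

\subsection{The optimisation problem}\label{opt}

If $\alpha\in[\alpha_{\min},\alpha_{\max}]$, there is a stationary vector, and it defines a constant admissible profile. Conversely, let $\rho$ be admissible. Average \eqref{delay} over $(1,R)$ with respect to $dt/t$, and let $R\to\infty$. Any accumulation point of the corresponding averages of $\rho$ is stationary. This identifies the set on which $F$ is finite.

The pairs $(\alpha,\rho)$ with $\rho$ admissible for $\alpha$ form a compact convex set, and $\HH$ is concave and upper semi-continuous. So the supremum defining $F$ is attained, and $F$ is concave and upper semi-continuous. Hence $F$ is continuous on $[\alpha_{\min},\alpha_{\max}]$.

We use the following case of Ky Fan's theorem \cite[Theorem 2]{Fan}. Let $X$ be a compact Hausdorff convex set and $Y$ a convex set. Let $L:X\times Y\to\R$ be concave and upper semi-continuous in the first variable, and convex in the second. Then $\max_X\inf_YL=\inf_Y\max_XL$. We apply this on $\mathcal R\times\mathcal S$ to
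\begin{align}
L(\rho,\lambda)&=\HH(\rho)-\int_0^\infty\lambda(t)\Delta_\rho'(t)\,dt\notag\\
&=\alpha\int_0^\infty\lambda(t)\,dt+\sum_{i=1}^{d+1}\int_{c_{i-1}}^{c_i}\Big(H(\Pi_i\rho(u))-\sum_{j=1}^d\lambda(u/c_j)\phi_j(\rho(u))\Big)du.\label{lagr}
\end{align}
By the first expression, $\inf_\lambda L(\rho,\lambda)$ equals $\HH(\rho)$ if $\rho$ is admissible, and $-\infty$ otherwise. For any $g:\A\to\R$, Gibbs' inequality gives
$$
\max_\nu\big(H(\Pi_i\nu)+g(\nu)\big)=\log\sum_{y\in\Pi_i\A}\max_{\Pi_ie=y}m^{g(e)}.
$$
Maximising pointwise in \eqref{lagr}, we find $\max_\rho L(\rho,\lambda)=\alpha\int\lambda+P(\lambda)$. This proves the equality in \eqref{formula}.

\subsection{Lower bound}\label{lower}

Let $\rho$ be admissible and let $\nu_*$ be stationary. We place copies of $\rho$ at a sparse sequence of scales and join them slowly to $\nu_*$. Set
$$
n_j=m^{4j^2},\qquad\chi_j(u)=\min\big(1,(2-|\log u|/j)_+\big),
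$$
$$
\sigma(u)=\nu_*+\sum_{j\ge1}\chi_j(u/n_j)\big(\rho(u/n_j)-\nu_*\big).
$$
The summands have disjoint supports, so $\sigma$ is a profile. Both $\rho$ and $\nu_*$ solve \eqref{delay}, and $\chi_j(c_it)-\chi_j(t)=O(1/j)$ uniformly in $t$. Therefore $\Delta_\sigma'(t)\to0$ as $t\to\infty$ outside a null set, and $\Delta_\sigma(n)=o(n)$.

Let $\eta$ be the law of a sequence of independent digits chosen as follows. With probability $l^{-1/2}$ the digit $\omega_l$ is uniform on $\A$, and otherwise it has law $\int_{l-1}^l\sigma(u)\,du$. The following three properties hold $\eta$-almost surely.

\smallskip
(i) \emph{$-\log\P(Q_n(\omega))=\alpha n+o(n)$.} This follows from \eqref{mass} and the strong law of large numbers.

\smallskip
(ii) \emph{$\liminf_j\big(-n_j^{-1}\log\eta(Q_{n_j}(\omega))\big)\ge\HH(\rho)$.} Indeed, $-\log\eta(Q_{n_j}(\omega))$ is a sum of $n_j$ independent variables with uniformly bounded variances. Its mean is at least $n_j(\HH(\rho)-o(1))$, because entropy is concave and $\sigma(n_ju)=\rho(u)$ for $m^{-j}\le u\le1$. Since $\sum_j1/n_j<\infty$, Chebyshev's inequality and the Borel--Cantelli lemma apply.

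\smallskip
(iii) \emph{Every neighbour of $Q_n(\omega)$ is contained in $Q_{n-o(n)}(\omega)$.} By Borel--Cantelli, for large $l$ every digit of $\A$ occurs between positions $l-l^{2/3}$ and $l$. A neighbour is obtained by adding $-1$, $0$ or $1$ to the integer with $m_i$-ary digits $\omega_{1,i}\cdots\omega_{\lfloor c_in\rfloor,i}$, for each $i$. If the $i$-th coordinate is not constant on $\A$, the carry stops after $O(n^{2/3})$ places. If it is constant, all cubes have the same digits in this coordinate.

\smallskip
By (i), (iii) and \eqref{locdim}, the measure $\eta\circ\Gamma^{-1}$ is carried by $E(\alpha)$. By (ii) and (iii), its upper local dimension is at least $\HH(\rho)$ almost everywhere. A set carrying such a measure has packing dimension at least $\HH(\rho)$ \cite[Proposition 2.3]{Fal}. This completes the proof of Theorem~\ref{main}. \qed

\section{Carpets without separation. Proofs of Theorem~\ref{plane} and Corollary~\ref{compare}}\label{secplane}

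In this section $d=2$, so that
\begin{equation}\label{deriv}
\Delta_\rho'(t)=b(\rho(t))-z(\rho(\theta t))\quad\text{a.e.}
\end{equation}
A vector $\nu$ is stationary exactly when $b(\nu)=z(\nu)$.

\subsection{Reduction to sequences}\label{bellman}

Let $\rho$ be admissible, and let $\nu_k$ be its average over $(\theta^{k+1},\theta^k)$. Then $b(\nu_k)=z(\nu_{k+1})$ for all $k\in\mathbb Z$. Conversely, any sequence with this property defines an admissible profile, equal to $\nu_k$ on $(\theta^{k+1},\theta^k)$. Averaging does not decrease $\HH$, so \eqref{discrete} follows.

For $x\in\R$, define
\begin{equation}\label{W}
W(x)=\sup\Big\{(1-\theta)\sum_{k\ge1}\theta^{k-1}H(\nu_k):\ z(\nu_1)=x,\ b(\nu_k)=z(\nu_{k+1})\text{ for }k\ge1\Big\}.
\end{equation}
By compactness, the supremum is attained whenever $W(x)>-\infty$.

This function makes \eqref{discrete} effective. Let $\alpha\in[\alpha_{\min},\alpha_{\max}]$. The set $V^-=\{W>-\infty\}$ is a compact interval. It is the largest interval $V$ such that each $x\in V$ equals $z(\nu)$ for some $\nu$ with $b(\nu)\in V$. By convexity this condition need only be checked at the two endpoints, so $V^-$ is found by a finite linear programme. Define $V^+$ in the same way, with $b$ and $z$ exchanged. Splitting the sequence in \eqref{discrete} at $k=0$ gives
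$$
F(\alpha)=\max\big\{(1-\theta)H(\Pi_2\nu)+\theta W(b(\nu)):\ z(\nu)\in V^+,\ b(\nu)\in V^-\big\}.
$$
Splitting off $\nu_1$ in \eqref{W} gives the usual Bellman equation
$$
W(x)=\sup\big\{(1-\theta)H(\nu)+\theta W(b(\nu)):\ z(\nu)=x,\ b(\nu)\in V^-\big\}.
$$
Its right-hand side is a $\theta$-contraction on the bounded functions on $V^-$, so it determines $W$.

The next inequality is what allows us to dispense with separation.

\begin{lem}\label{moving}
Let $W(x)>-\infty$ and $0\le\ell<1$. Let $\nu$ be a probability vector such that
\begin{equation}\label{balance}
(1-\theta\ell)\,b(\nu)=(1-\theta)\ell\,x+(1-\ell)\,z(\nu).
\end{equation}
Then $W(b(\nu))\ge\ell\,W(x)+(1-\ell)H(\nu)$.
\end{lem}

\begin{proof}
Let $(\nu_k)_{k\ge1}$ attain $W(x)$, and put $\gamma=(1-\theta)\ell/(1-\theta\ell)$. Define the moving averages
$$
\nu_0'=\nu,\qquad\nu_k'=\gamma\nu_k+(1-\gamma)\nu_{k-1}'\quad(k\ge1).
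$$
By \eqref{balance}, $z(\nu_1')=b(\nu_0')$. If $z(\nu_k')=b(\nu_{k-1}')$, then
$$
z(\nu_{k+1}')=\gamma\, b(\nu_k)+(1-\gamma)\,b(\nu_{k-1}')=b(\nu_k').
$$
So $(\nu'_k)_{k\ge1}$ is a competitor in the definition of $W(b(\nu))$. By concavity of entropy, its value $w$ satisfies
$$
w\ge\gamma W(x)+(1-\gamma)\big((1-\theta)H(\nu)+\theta w\big).
$$
Since $1-\theta(1-\gamma)=(1-\theta)/(1-\theta\ell)$, this is the desired inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{plane}}

Assume that $\alpha\ne\psi(e)$ for all corner digits $e$. By Theorem~\ref{main} and Proposition~\ref{upper}, it suffices to prove that $\HH(\rho)\le F(\alpha)$ for every $\alpha$-limit $\rho$. Let $\omega^j$ and $n_j$ be as in \eqref{limit}, and write $\Delta=\Delta_\rho$. Positions and generations are measured in units of $n_j$.

\medskip
\emph{Step 1. Runs and reflections.} For $i=1,2$, an \emph{$i$-run} of $\omega^j$ is a maximal interval of positions on which the $i$-th coordinate is constant and equal to $0$ or $m_i-1$. Let $\kappa_i$ be the map on the digit grid that exchanges these two values of the $i$-th coordinate.

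Pass to a subsequence along which, for each rational $u>0$, the $i$-th coordinate at position $\lceil n_ju\rceil$ is eventually constant, and the rescaled $i$-run through this position converges when it exists. The non-degenerate limits form a countable family of disjoint intervals $(u,v)$, with $0\le u<v\le\infty$. We call them \emph{limit $i$-runs}. If $s$ is in the closure of none of them, then a run through position $\lfloor n_js\rfloor$ has length $o(n_j)$.

Let $(u,v)$ be a limit $i$-run, and let $c_it\in(u,v)$. One of the two boxes adjacent to that of $Q_{n_jt}(\omega^j)$ in direction $i$ is obtained by a carry through the run. This applies $\kappa_i$ along the run and changes the digit just before it. We call this box the \emph{reflection}. Its mass is that of the corresponding approximate cube, or zero if there is none.

As $t$ increases, the reflections are nested. After a further extraction, the set of $t$ for which the reflection has positive mass therefore converges to an interval $I=(u/c_i,T)$, possibly empty. We say that $I$ has \emph{type $i$}. For a.e.\ $s\in(u,\theta T)$, the vector $\kappa_i\rho(s)$ is carried by $\A$.

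By the \emph{deviation} of a sequence of cubes $Q^j$ of generations $n_jt$ we mean the limit of $-n_j^{-1}\log\P(Q^j)-\alpha t$. The deviation of $Q_{n_jt}(\omega^j)$ is $\Delta(t)$. By \eqref{mass}, for $t\in I$ the deviation of the reflection is $\Delta(t)+X_I(t)$, where
\begin{align*}
X_I(t)&=\int_u^{\theta t}\big(a(\kappa_1\rho(s))-a(\rho(s))\big)\,ds&&\text{(type 1)},\\
X_I(t)&=\delta_I\,(t-u)+\int_u^{\max(u,\theta t)}\big(a(\kappa_2\rho(s))-a(\rho(s))\big)\,ds&&\text{(type 2)}.
\end{align*}
Here $\delta_I$ is the value of $b$ on the opposite row minus its value on the row of the run. The functions $X_I$ are uniformly Lipschitz, and $X_I(\inf I)=0$. Set $Y_i=\min(0,X_I)$ on each interval $I$ of type $i$, and $Y_i=0$ elsewhere.

\medskip
\emph{Step 2. The two kinds of reflection do not interact.} We claim that
\begin{equation}\label{nocorner}
\text{if $(u,v)$ is a limit $2$-run, then no limit $1$-run meets $(u,\theta v)$.}
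\end{equation}
Otherwise there is an open interval $J$ such that, for $t\in J$, the point $\theta t$ lies in both runs and $t$ lies in the $2$-run. Up to a bounded number of digits, each neighbour of $Q_{n_jt}(\omega^j)$ is then obtained by applying none, one or both of the two reflections.

Consider one of these four possibilities, and suppose that it gives positive mass for some $t\in J$ and infinitely many $j$. Near position $\theta n_jt$ it then consists of a corner digit $e\in\A$. Its deviation is given on $J$ by an affine function of slope $\psi(e)-\alpha\ne0$. So deviation zero occurs for at most four values of $t\in J$. This contradicts \eqref{limit}, and proves \eqref{nocorner}.

Next we show that
\begin{equation}\label{identity}
\Delta+Y_1+Y_2=0.
\end{equation}
Discard the countably many $t$ that are endpoints of an interval $I$, or for which $t$ or $\theta t$ is an endpoint of a limit run. For the other $t$, a neighbour is obtained by at most one reflection in each direction, together with a change of the last $o(n_j)$ digits of each coordinate. The latter change is invisible in generation $n_j(t-\epsilon)$, for any $\epsilon>0$. So it produces no new deviation.

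If both reflections are defined, then by \eqref{nocorner} the $2$-run starts after $\theta t$. The mass of a cube of generation $n_jt$ is the product of the weights of its digits up to position $\theta n_jt$ and of the masses of its rows at the later positions. The two reflections thus alter different factors. The double reflection has positive mass exactly when both single ones do, and the two corrections $X_I$ add up. The smallest deviation of a neighbour is therefore $\Delta(t)+Y_1(t)+Y_2(t)$, and it is zero by \eqref{limit}.

So \eqref{identity} holds outside a countable set. Since $|X_I(t)|\le C(t-\inf I)$, each $Y_i$ is continuous, except possibly for upward jumps at the right endpoints of its intervals. As $\Delta$ is continuous, no such jump occurs. Hence $Y_1$ and $Y_2$ are Lipschitz, \eqref{identity} holds everywhere, and
\begin{equation}\label{end}
X_I(\sup I)\ge0\qquad\text{whenever }\sup I<\infty.
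\end{equation}

Now replace $\rho(\theta t)$ by $\kappa_1\rho(\theta t)$ for all $t$ with $Y_1(t)<0$. This preserves the entropies and the row marginals, hence also $\HH$. It adds $Y_1$ to $\Delta$. By \eqref{nocorner}, it does not change the functions $X_I$ of type 2. Keeping the notation $\rho$ and $\Delta$ for the new profile, we have
$$
\Delta=-Y_2.
$$

\medskip
\emph{Step 3. Defects.} Call an interval $I=(u,T)$ of type 2 a \emph{defect} if $X_I$ takes a negative value. Then $\Delta=0$ outside the defects. Since $X_I$ is linear on $I\cap(u,u/\theta)$, \eqref{end} gives $u<\theta T$. In particular, defects can accumulate only at $0$ and $\infty$.

A defect has two \emph{sides}. The first consists of the row of the run, the profile $\rho$ and the function $\Delta$. The second consists of the opposite row, the profile $\kappa_2\rho$ on $(u,\theta T)$ and the function $\Delta+X_I$. The minimum of the two functions is zero on $I$.

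For a.e.\ $t\in(u/\theta,T)$, the derivative of the function of a side is $\psi(\nu)-\alpha$, where $\nu$ is the value of its profile at $\theta t$. Fix $t_0\in[u/\theta,T)$. One of the two functions vanishes on a subset of positive measure of every right neighbourhood of $t_0$, and its derivative is zero a.e.\ on this subset. We obtain:
\begin{equation}\label{side}
\text{some side vanishes at $t_0$, and its row carries a stationary vector.}
\end{equation}

Suppose that $u>0$. Apply \eqref{side} with $t_0=u/\theta$, and call the stationary vector $\nu_I$. On $[u,u/\theta]$ the difference of the two functions is linear and vanishes at $u$. So the chosen side vanishes on all of $[u,u/\theta]$. Differentiating, we get
\begin{equation}\label{entry}
z(\rho(s))=b(\nu_I)\qquad\text{for a.e. }s\in(\theta u,u).
\end{equation}

If some defect $I=(u,T)$ has $T>1$, take the first such defect and modify $\rho$ as follows.
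\begin{itemize}
\item If $u\ge\theta$, replace $\rho$ by $\nu_I$ on $(u,\infty)$. By \eqref{deriv} and \eqref{entry}, the new $\Delta$ vanishes on $[u,\infty)$.
\item If $u<\theta$, apply \eqref{side} with $t_0=1$. Use the profile of that side on $(u,\theta)$, and its stationary vector on $(\theta,\infty)$. The new $\Delta$ vanishes on $[1,\infty)$. From now on we count $(u,1)$ as a defect.
\end{itemize}
In both cases $\HH$ is unchanged, since $\kappa_2$ preserves entropy and the vectors involved are carried by a single row.

We have reached the following situation. The function $\Delta$ vanishes outside the defects. Each defect $(u,T)$ satisfies $u<\theta T$ and $T\le1$, and on it $\rho$ is carried by one row. If $u>0$, then \eqref{entry} holds for a stationary vector $\nu_I$.

If there are infinitely many defects, choose one, say $I=(u,T)$, with $0<u<\epsilon$, and replace $\rho$ by $\nu_I$ on $(0,u)$. By \eqref{entry}, this removes the earlier defects and leaves $\Delta$ unchanged on $[u,\infty)$. It decreases $\HH$ by at most $\epsilon\log\#\A$. As $\epsilon$ is arbitrary, we may assume that there are finitely many defects.

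\medskip
\emph{Step 4. Removing the first defect.} Let $I=(u,T)$ be the first defect. Let $\nu$ be the average of $\rho$ over $(u,\theta T)$, and put $\ell=u/(\theta T)$. We claim that
\begin{equation}\label{gain}
\int_0^{\theta T}H(\rho(s))\,ds\le\theta T\,W(b(\nu)).
\end{equation}
If $u=0$, then $\Delta(T)=0$ says that $\nu$ is stationary. So $W(b(\nu))\ge H(\nu)$, and \eqref{gain} follows by concavity.

If $u>0$, let $x=b(\nu_I)$. Since $\Delta=0$ on $(0,u]$ and \eqref{entry} holds, the averages of $\rho$ over $(\theta^ku,\theta^{k-1}u)$, $k\ge1$, form a competitor for $W(x)$. Hence
$$
\int_0^{\theta T}H(\rho(s))\,ds\le uW(x)+(\theta T-u)H(\nu)=\theta T\big(\ell\,W(x)+(1-\ell)H(\nu)\big).
$$
Integrating \eqref{deriv} over $(u,T)$ gives
$$
0=(T-u)\,b(\nu)-(u/\theta-u)\,x-(T-u/\theta)\,z(\nu).
$$
After division by $T$ this is \eqref{balance}. So Lemma~\ref{moving} yields \eqref{gain}.

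Let $(\nu_k)_{k\ge1}$ attain $W(b(\nu))$, and replace $\rho$ by $\nu_k$ on $(\theta^{k+1}T,\theta^kT)$ for each $k\ge1$. By \eqref{gain}, and because $\theta T\le\theta$, this does not decrease $\HH$. On $(\theta T,T)$ we have $b(\rho)=b(\nu)=z(\nu_1)$, so the new $\Delta$ vanishes on $(0,T]$. The profile is unchanged after $\theta T$. Hence $\Delta$ is unchanged on $[T,\infty)$, and the other defects keep their properties.

After finitely many such steps the profile is admissible. This proves $\HH(\rho)\le F(\alpha)$. \qed

\subsection{Proof of Corollary~\ref{compare}}

By Theorem~\ref{plane}, we may replace $\dim_PE(\alpha)$ by $F(\alpha)$. We may also assume that $\alpha\in(\alpha_{\min},\alpha_{\max})$.

(1) Since $\tau^*\ge F$ is finite near $\alpha$, we have $\tau^*(\alpha)=\alpha q+\tau(q)$ for some $q$, and then $\alpha=-\tau'(q)$. Suppose that $F(\alpha)=\tau^*(\alpha)$. Then an optimal admissible profile $\rho$ maximises \eqref{lagr} for $\lambda=q\mathbf 1_{(0,1]}$. So $\rho$ is proportional to $(p(e)^q)_e$ on $(0,\theta)$, and $\Pi_2\rho$ is proportional to $(\bar p_j^{\,q})_j$ on $(\theta,1)$. By \eqref{deriv}, $b(\rho)$ is constant on $(0,1)$, that is,
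$$
\Big(\sum_ep(e)^q\,b(e)\Big)\sum_j\bar p_j^{\,q}+\Big(\sum_j\bar p_j^{\,q}\log\bar p_j\Big)\sum_ep(e)^q=0.
$$
The left-hand side is a linear combination of real exponentials in $q$. By hypothesis it does not vanish at $q=0$, so it has finitely many real zeros.

(2) Let $S_j(q)$ be the sum of $(p(e)/\bar p_j)^q$ over row $j$. By \cite{King,JR1}, for $\alpha\in(\alpha_{\min},\alpha_{\max})$,
$$
\dim_HE(\alpha)=\inf_q\Big(\alpha q+\log\sum_j\bar p_j^{\,q}S_j(q)^\theta\Big).
$$
By Gibbs' inequality, the logarithm is the maximum of $\theta H(\nu)+(1-\theta)H(\Pi_2\nu)-q\psi(\nu)$, attained at a unique vector, which is positive. For the minimising $q$ this vector $\nu$ is stationary, and $\dim_HE(\alpha)$ is the value of the constant sequence $\nu$ in \eqref{discrete}.

Suppose that this sequence is optimal. Vary $\nu_{-1},\nu_0,\nu_1,\nu_2$, with a Lagrange multiplier $\lambda_k$ for the linear constraint $\theta a(\nu_{k+1})+b(\nu_k)=\alpha$. Modulo constant functions on $\A$, we get
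\begin{align*}
0&=\theta\lambda_{-2}a+\lambda_{-1}b,&-\log(\Pi_2\nu)\circ\Pi_2&=\theta\lambda_{-1}a+\lambda_0b,\\
-\theta\log\nu&=\theta\lambda_0a+\lambda_1b,&-\theta^2\log\nu&=\theta\lambda_1a+\lambda_2b.
\end{align*}
Linear independence gives $\lambda_{-1}=0$ and $\lambda_1=\theta\lambda_0$. So $\nu$ is proportional to $(p(e)^{\lambda_0})_e$, and $\Pi_2\nu$ is proportional to $(\bar p_j^{\,\lambda_0})_j$. Hence $S_j(\lambda_0)$ does not depend on $j$. Since $S_j(0)=N_j$ does, this leaves finitely many values of $\lambda_0$, and thus of $\alpha=\psi(\nu)$. \qed

\section{An exceptional exponent. Proof of Theorem~\ref{example}}\label{secex}

\subsection{The measure}

Let $m_2=5$ and let $m_1$ be large, so that $\theta$ is small. The table lists some of the digits $(i,j)$ of $\A$, each with a number $\zeta(i,j)$, and assigns a number $\beta_j$ to each row. A dash means that the digit is not in $\A$.
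$$
\begin{array}{c|c|ccc}
j&\beta_j&i=0&1\le i\le216&i=m_1-1\\ \hline
0&1&2&1&-\\
1&1&0&-&0\\
2&0&0&-&1\\
3&100&-&-&-\\
4&0&0&\theta&0
\end{array}
$$
Each row $j\le3$ has two more digits, $(300,j)$ and $(301,j)$, with a common value of $\zeta$. Row $4$ has one more digit, $e^*=(300,4)$. These values of $\zeta$ are determined by requiring that $2^\zeta$ sum to $2^{12}$ over each row. Then $\zeta^*=\zeta(e^*)$ lies in $(11.5,12)$, and $0\le\zeta\le11$ on all other digits. Exactly five digits have $\zeta=0$, and the others have $\zeta\ge\theta$.

Let $\bar p_j$ be proportional to $2^{-\theta\beta_j}$, and let $p(e)=\bar p_j\,2^{\zeta(e)-12}$ for $e$ in row $j$. Take $\alpha=\psi(0,4)$. Regarding $\beta$ as a function on $\A$, we have
$$
b=b(0,4)+(\theta\log2)\,\beta,\qquad z=b(0,4)+(\theta\log2)\,\zeta.
$$
Since $\beta-\zeta$ takes both signs, $\alpha\in(\alpha_{\min},\alpha_{\max})$. The constraint in \eqref{discrete} reads $\beta(\nu_k)=\zeta(\nu_{k+1})$.

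\subsection{Upper bound for $F(\alpha)$}

Let $h(x)=\max\{H(\Pi_2\nu):\beta(\nu)=x\}$. This concave function does not depend on $\theta$, and it has its unique maximum at $x=102/5$. So its slope on $[0,12]$ is at least some constant $c>0$.

Let $(\nu_k)$ be optimal in \eqref{discrete}, and put $\epsilon=1-\nu_1(e^*)$. Then $\beta(\nu_0)=\zeta(\nu_1)\le\zeta^*-\epsilon/2$. As $\#\A$ does not depend on $m_1$,
$$
\frac{F(\alpha)}{1-\theta}\le h(\zeta^*)-\frac{c\,\epsilon}2+O\big(\theta\epsilon\log(2/\epsilon)\big)+\theta^2H(\nu_2)+O(\theta^3).
$$
If $\epsilon\ge\theta^{3/2}$ and $\theta$ is small, the right-hand side is less than $h(\zeta^*)$. If $\epsilon<\theta^{3/2}$, then $\zeta(\nu_2)=\beta(\nu_1)\le100\,\theta^{3/2}$. So $\nu_2$ gives mass at most $100\,\theta^{1/2}$ to $\{\zeta>0\}$, and $H(\nu_2)\le\log5+o(1)$. In both cases, as $m_1\to\infty$,
\begin{equation}\label{exup}
F(\alpha)\le(1-\theta)h(\zeta^*)+\theta^2\log5+o(\theta^2).
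\end{equation}

\subsection{Lower bound for $\dim_PE(\alpha)$}

Set $u=\theta^2/(3-\theta-\theta^2)$ and $w=(2-\theta^2)u$, so that $\theta^2-w=(1-\theta)u$. Let $\nu_0$ attain $h(\zeta^*)$. Choose $\nu_{-1},\nu_{-2},\dots$ successively with $\beta(\nu_k)=\zeta(\nu_{k+1})$, which is possible because $0\le\zeta\le100$. Define a profile $\rho$ by $\rho=\nu_k$ on $(\theta^{k+1},\theta^k)$ for $k\le0$, and on $(0,\theta)$ by
$$
\begin{array}{c|ccccc}
s&(0,\theta u)&(\theta u,u)&(u,w)&(w,\theta^2)&(\theta^2,\theta)\\ \hline
\rho(s)&\delta_{(0,2)}&\delta_{(0,1)}&\delta_{(0,4)}&\text{uniform on }\{1,\dots,216\}\times\{4\}&\delta_{e^*}
\end{array}
$$
Since $u\sim\theta^2/3$,
\begin{equation}\label{exlow}
\HH(\rho)=(1-\theta)\big(h(\zeta^*)+u\log216\big)=(1-\theta)h(\zeta^*)+\theta^2\log6+o(\theta^2).
\end{equation}

We carry out the construction of Section~\ref{lower} with this profile and $\nu_*=\delta_{(0,2)}$, making one change. For large $j$ and $\theta^2un_j<l\le\theta n_j$, the digit $\omega_l$ is drawn exactly from $\rho(l/n_j)$. The digit just before this stretch is set to $(301,2)$.

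In units of $n_j$, this creates a $1$-run $(\theta^2u,w)$ and a $2$-run $(u,\theta)$. Almost surely, the length of any other run is negligible compared with its position.

The reflection in the $1$-run uses the digit $(300,2)$, and then the digits $(m_1-1,2)$, $(m_1-1,1)$ and $(m_1-1,4)$. The reflection in the $2$-run uses $(0,2)$, and then digits $(i,0)$ with $i\le216$. So both have positive mass for as long as they are neighbours. The double reflection has mass zero for $t>u/\theta$, because $(m_1-1,0)\notin\A$.

We have $\Delta_\rho'=0$ outside $(\theta u,\theta)$. On this interval the four deviations start from $0$, and by \eqref{deriv} they have the following slopes, in units of $\theta\log2$. Before its run begins, a reflection is understood to be the identity.
$$
\begin{array}{l|cccc}
t&(\theta u,u)&(u,u/\theta)&(u/\theta,w/\theta)&(w/\theta,\theta)\\ \hline
\text{the cube itself}&1&0&0&-\theta\\
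\text{reflection in the $1$-run}&0&0&0&-\\
\text{reflection in the $2$-run}&1&1&-1&0\\
\text{double reflection}&0&1&-&-
\end{array}
$$
By the choice of $u$ and $w$, the third deviation returns to $0$ at $t=w/\theta$, and the first returns to $0$ at $t=\theta$. So all four are non-negative, and their minimum is zero throughout $[\theta u,\theta]$. Also, $\Delta_\rho=0$ outside this interval.

Consequently, almost surely $-\log M_n(\omega)=\alpha n+o(n)$ for $n\in[\theta un_j,\theta n_j]$. For the other generations, properties (i) and (iii) of Section~\ref{lower} hold as before, and so does (ii). Thus $\eta\circ\Gamma^{-1}$ is carried by $E(\alpha)$, and its upper local dimension is at least $\HH(\rho)$ almost everywhere. By \eqref{exup} and \eqref{exlow}, $\dim_PE(\alpha)>F(\alpha)$ when $m_1$ is large.

By Theorem~\ref{plane}, the packing spectrum agrees with the continuous function $F$ on a punctured neighbourhood of $\alpha$. It is therefore discontinuous at $\alpha$. \qed

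\end{document}
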